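\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[a4paper, bottom=2cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\Bm}{B}
\DeclareMathOperator{\U}{U}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\TE}{{^2\mathrm{E}_6(2)}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
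\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\normalIn}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title[Fusion Systems on Sylow $3$-subgroups of $\Fi_{22}$, $\Fi_{23}$ and $\Bm$]{Fusion Systems on Sylow $3$-subgroups of $\Fi_{22}$, $\Fi_{23}$ and $\Bm$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a computer-free proof of Gautam's classification of the corefree fusion systems on Sylow $3$-subgroups of $\Fi_{22}$, $\Aut(\TE)$, $\O_8^+(3)$, $\Fi_{23}$ and $\Bm$. The $3$-groups are treated together, as split extensions of an extraspecial group $W$. Each corefree system is shown to be determined by the automorphisms that it induces on $W$.
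\end{abstract}

\maketitle

\section{Introduction}

Conjugation in a finite group $G$ gives rise to a saturated fusion system $\calF_S(G)$ on a Sylow $p$-subgroup $S$. A saturated fusion system of this form is \emph{realized} by $G$, and one that is realized by no finite group is \emph{exotic}. We call $\calF$ \emph{corefree} if $O_p(\calF)=1$.

Since the work of Ruiz and Viruel \cite{rv}, Sylow subgroups of sporadic groups have been a rich source of exotic systems; see \cite{vb} for an overview. For odd $p$, the classification of the corefree systems on these groups was finished by Gautam \cite{gautam1,gautam2}. This paper gives a new proof of the four main theorems of \cite{gautam1}. The first two are proved as Theorems \ref{thm:B0} and \ref{thm:B1}.

\begin{theorem}
Every corefree saturated fusion system on a Sylow $3$-subgroup of $\Fi_{22}$ is realized by an almost simple group $G$ such that $O^{3'}(G)=F^*(G)$ is $\O_7(3)$, $\Fi_{22}$ or $\TE$.
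\end{theorem}

\begin{theorem}
Every corefree saturated fusion system on a Sylow $3$-subgroup of $\Aut(\TE)$ is realized by $\TE:3$ or by $\Aut(\TE)$.
\end{theorem}

The groups $\Fi_{23}$, $\Bm$ and $\Aut(\O_8^+(3))$ have isomorphic Sylow $3$-subgroups. The other two results are proved as Theorems \ref{thm:D1} and \ref{thm:D0}.

\begin{theorem}
Every corefree saturated fusion system on a Sylow $3$-subgroup of $\Fi_{23}$ is realized by $\Fi_{23}$, by $\Bm$, or by an almost simple group $G$ such that $O^{3'}(G)$ is $\O_8^+(3):3$ or $\O_8^+(3):\Alt(4)$.
\end{theorem}

\begin{theorem}
Every corefree saturated fusion system on a Sylow $3$-subgroup of $\O_8^+(3)$ is realized by an almost simple group $G$ such that $O^{3'}(G)=F^*(G)\cong\O_8^+(3)$.
\end{theorem}

The proof in \cite{gautam1} treats each $3$-group separately. It finds the possible essential subgroups by a machine search, which runs over $177\,864$ classes of subgroups in the largest case. A faster algorithm in \cite{gautam2} cuts this number to about $160$. Further machine calculations determine the automizers and the relevant cohomology groups. The systems are then recognized with the help of Onofrei's theorem on parabolic families \cite{ono} and the realizability theorems of \cite{bmor}.

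We use none of these calculations or recognition theorems. Each of the four $3$-groups has the form $S=W\rtimes T$, where $W$ is extraspecial and $|T|\le 3^4$. Our argument has three steps.
\begin{enumerate}
\item The Jordan forms of the elements of $T$ on $W/Z(W)$ show that $R=C_S(Z_2(S))$ is the only possible essential subgroup not containing $W$. There is no need to list the essential subgroups that contain $W$.
\item If $R$ is essential, it supplies an involution $t\in\Gamma=\Out_\calF(W)$. This involution makes the $3'$-parts of centralizers in $\Gamma$ rigid, and the possibilities for $\Gamma$ follow.
\item The group $\Gamma$ determines $\calF$, by a Sylow argument in the automorphism group of a large subgroup of $R$.
\end{enumerate}
The classification of finite simple groups enters once, through the list of groups with a strongly $3$-embedded subgroup (Lemma \ref{lm:generation}). Known facts about the groups named in the theorems serve only to identify $S$ and to realize the systems that we find.

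Several ideas are borrowed. The subgroups $W$ and $R$ already play a central part in \cite{gautam1}. Lemma \ref{lm:goldschmidt} is Oliver's version \cite{oliver-nonreal} of a method of Goldschmidt \cite{goldschmidt}. The reduction to essential subgroups of the form $C_S(y)$ has close relatives in \cite[Lemma 2.3]{oliver-todd} and \cite[Section 3]{gautam2}. Our use of $W$ follows the theory of large subgroups \cite{mss,hs}. The extension condition in Theorem \ref{thm:unique} is akin to the $H^1$ condition in \cite[Proposition 2.11]{oliver-todd}. The corresponding $3$-local identifications of finite groups, in which the structure of $C_G(Z(W))$ is part of the hypothesis, are in \cite{pss,pst}.

Maps act on the right, and simple groups carry their ATLAS names \cite{atlas}. Other notation is that of \cite{ks} and \cite{ako}.

\section{Background}

\subsection{Group Theory.} We freely use coprime action, Thompson's $P\times Q$ lemma and Gasch\"utz's theorem; see \cite{ks}. If $H_0$ is strongly $p$-embedded in $H$, then each non-trivial $p$-subgroup of $H$ lies in exactly one conjugate of $H_0$, and so does its normalizer.

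\begin{lemma}\label{lm:solvable}
Let $C$ be a solvable group with an elementary abelian Sylow $3$-subgroup $P$, and set $K:=O^3(O^{3'}(C))$. Then $K=[O_{3'}(C),P]$ and $C=KN_C(P)$. Moreover, $K$ is generated by the subgroups $[C_K(B),P]$ with $[P:B]=3$.
\end{lemma}
\begin{proof}
Since $P$ is abelian, $O_{3'}(C)P\normalIn C$. Now apply the Frattini argument and \cite[8.3.4]{ks}.
\end{proof}

Given $T\in\Syl_3(G)$, call $B\le T$ \emph{fully normalized} if $N_T(B)\in\Syl_3(N_G(B))$.

\begin{lemma}\label{lm:generation}
Let $T\in\Syl_3(G)$, and suppose that one of the following holds:
\begin{enumerate}
\item $T\cong 3^2$ or $3^{1+2}_+$, and $N_G(T)$ is reducible on $T/\Phi(T)$;
\item $T\cong 3^3$, and $N_G(T)$ is intransitive on the subgroups of order $3$ in $T$;
\item $T\cong 3\wr 3$.
\end{enumerate}
Then $G$ is generated by the normalizers of the non-trivial fully normalized subgroups of $T$.
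\end{lemma}
\begin{proof}
Otherwise these normalizers generate a strongly $3$-embedded subgroup, by Alperin's fusion theorem. If a group $G$ of $3$-rank at least $2$ has such a subgroup, then $O^{3'}(G/O_{3'}(G))$ is one of $\L_2(3^a)$, $\U_3(3^a)$, ${}^2\mathrm G_2(3^{2a+1})$, $\L_3(4)$ and $\mathrm M_{11}$; see \cite[Theorem 7.6.1]{gls3} and \cite[Lemma 4.4, Proposition 4.5]{algorithms}. Given the structure of $T$, only $\L_2(9)$, $\L_3(4)$, $\mathrm M_{11}$, $\U_3(3)$ and $\L_2(27)$ remain. The first four violate (1), and the last violates (2).
\end{proof}

\subsection{Fusion Systems.} Let $\calF$ be a saturated fusion system on a $p$-group $S$. An \emph{essential} subgroup is a fully normalized centric subgroup $E$ such that $\Out_\calF(E)$ has a strongly $p$-embedded subgroup. We need the following results from \cite{ako}.
\begin{itemize}
\item $\calF$ is generated by the $\calF$-automorphisms of $S$ and of the essential subgroups (Theorem I.3.5).
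\item A subgroup is normal in $\calF$ if and only if it has a central series whose terms are strongly closed (Proposition I.4.6).
\item If $Q\normalIn\calF$ is centric, then $\calF=\calF_S(G)$ for a finite group $G$ with $S\in\Syl_p(G)$, $Q\normalIn G$ and $C_G(Q)\le Q$. Such a group is called a \emph{model} (Theorem I.4.9).
\end{itemize}

The next lemma comes from \cite[Section 2]{oliver-nonreal}. We include a proof.

\begin{lemma}[Goldschmidt, Oliver]\label{lm:goldschmidt}
Let $M\le S$ be elementary abelian and weakly closed, but not strongly closed. Then $S/M$ has an elementary abelian subgroup $B$, of rank $r\ge1$, each of whose elements has at most $r$ non-trivial Jordan blocks on $M$.
\end{lemma}
\begin{proof}
Consider the subgroups $U\nleq M$ that are $\calF$-conjugate to subgroups of $M$. Choose one with $M_0:=U\cap M$ of largest order, and subject to this with $|U|$ largest. Set $B:=UM/M$. Take $u\in U\setminus M$, and put $U_1:=M_0\gen u$ and $N:=N_M(U_1)$.

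As $M$ is abelian and weakly closed, $U_1$ has a fully normalized conjugate inside $M$. So there is a morphism $\varphi\colon N_S(U_1)\to S$ with $U_1\varphi\le M$. If $v\in N\setminus M_0$ and $v\varphi\in M$, then $U_1\gen v$ contradicts the maximality of $M_0$. Hence $N\varphi\cap M=M_0\varphi$, and the choice of $U$ gives $|N|\le|U|$. Since $M_0\le C_M(u)$,
\[|B|\ge[N:M_0]=|C_{M/M_0}(u)|=[C_M(u):M_0]\,|M_0\cap[M,u]|\ge|C_M(u)\cap[M,u]|.\]
The dimension of $C_M(u)\cap[M,u]$ is the number of non-trivial Jordan blocks of $u$.
\end{proof}

\section{The four $3$-groups}\label{sec:groups}

Let $k:=\GF(3)$, and let $V$ be a symplectic $k$-space with basis $e,f$. Define $x,d\in\GL(V)$ by
\[ex=e,\quad fx=e+f,\quad ed=-e,\quad fd=f.\]
We consider two symplectic spaces $M$, of dimension $2n$:
\[\text{type }\tB\colon\ M=V\perp V\perp V\ \ (n=3),\qquad\text{type }\tD\colon\ M=V\otimes V\otimes V\ \ (n=4).\]
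The form on $M$ is written $(u\mid v)$, and its group of similitudes is $\GSp(M)$.

\begin{notation}
Write $x_i$, $d_i$ and $X_i$ for $x$, $d$ and $O_2(\SL(V))\cong Q_8$ acting on the $i$th copy of $V$. Let $\tau:=(1\,2\,3)$ and $\sigma:=(2\,3)$ permute the copies. Set
\[x_0:=x_1x_2x_3,\quad d_0:=d_1d_2d_3,\quad X:=X_1X_2X_3,\quad\bfN:=N_{\GSp(M)}(X).\]
Define a subgroup $A$, an involution $t$, a vector $m$ and a subgroup $\Delta\le\bfN$ as follows.
\[\begin{array}{c|c|c|c|c}
\text{type}&A&t&m&\Delta\\\hline
\tB&\gen{x_0,\tau}&d_0\sigma&(e,e,e)&\gen{-1,A,x_2x_3^{-1},d_0,\sigma}\\
\tD&\gen{x_1,x_2,x_3}&d_0&e\otimes e\otimes e&\gen{-1,A,d_1,d_2,d_3,\tau,\sigma}
\end{array}\]
Let $\zeta$ be a symplectic transvection with centre $\gen m$. There are four cases, according to the choice of $T$:
\[\tB_0,\ \tD_0\colon\ T=A;\qquad\tB_1\colon\ T=A\gen{x_2x_3^{-1}}\cong3^{1+2}_+;\qquad\tD_1\colon\ T=A\gen\tau\cong3\wr3.\]
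In type $\tB$ we also set $Q:=\gen{x_0,x_2x_3^{-1}}$ and $\Lambda:=C_M(x_0)=[M,x_0]=C_M(Q)$.
\end{notation}

The involution $t$ has multiplier $-1$, and it inverts $A$, $m$ and $\zeta$. We have $\Delta=A\rtimes C_\Delta(t)$, and $\zeta$ centralizes $T$. If $T$ is non-abelian, then $Z(T)=\gen{x_0}$ and every non-central element of $T$ has abelian centralizer. The $3$-rank of $T$ is $n-1$. Apart from $A$, the only elementary abelian subgroups of this rank occur in case $\tB_1$. They are $Q$ and two conjugates of $A$ under $\gen{x_1}$.

The \emph{weight} of $x_1^ax_2^bx_3^c$ is the number of non-zero exponents. The elements of order $3$ in $T$ have the following Jordan block sizes on $M$.
\[\begin{array}{l|c}
\text{type }\tB&\text{blocks}\\\hline
x_0^{\pm1}&2,2,2\\
\text{other elements of }Q&2,2,1,1\\
\text{all others}&3,3
\end{array}\qquad\qquad
\begin{array}{l|c}
\text{type }\tD&\text{blocks}\\\hline
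\text{weight }1&2,2,2,2\\
\text{weight }3&3,3,2\\
\text{all others}&3,3,1,1
\end{array}\]
An element is \emph{quadratic} if it has no block of size $3$.

Let $\calA\subseteq\End(M)$ be the algebra spanned by $A$. In type $\tD$ we have $\calA=k[\epsilon_1,\epsilon_2,\epsilon_3]/(\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)$, where $\epsilon_i:=x_i-1$. In type $\tB$ we have $\calA=k[\epsilon,\eta]/(\epsilon^2,\eta^3)$, where $\epsilon:=x_0-1$ and $\eta:=\tau-\tau^{-1}$. In both types $M$ is free of rank one over $\calA$. Thus $M$ is an indecomposable $A$-module, with $C_M(A)=\gen m$ and $[M,A]=m^\perp$. The subspace $M_2:=[M,A,A]$ has dimension $n$.

\begin{lemma}\label{lm:jordan}
Let $1\ne B\le T$ be elementary abelian of rank $r$.
\begin{enumerate}
\item Some element of $B$ has more than $r$ non-trivial Jordan blocks.
\item In type $\tD$, if $r\ge2$ then $\dim C_M(B)\le2$.
\item $C_{\GSp(M)}(B)$ is solvable.
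\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear if $r=1$ or $r=3$. If $r=2$, then $B$ contains $x_0$ unless we are in type $\tD$ with $B\le A$. Every plane in $k^3$ contains a vector of weight $1$ or $3$.

(2) If $B\le A$, then $M/[M,B]$ is a cyclic module for some $\gen{x_i}$, and so has dimension at most $2$. Its dual is $C_M(B)$. Otherwise $B$ is conjugate to $\gen{x_0,\tau}$, and $\tau$ acts non-trivially on the $3$-dimensional space $C_M(x_0)$.

(3) Let $1\neq a\in B$. The centralizer of $a$ preserves a series of subspaces, with a factor of dimension $\mu$ repeated $j$ times if $a$ has $\mu$ blocks of size $j$. We call these the \emph{Jordan factors} of $a$. The kernel of the action on them is a $3$-group. A factor of dimension above $2$ is isomorphic to $M/C_M(a)$ and carries the symmetric form $(u(a-1)\mid v)$. This form has dimension $3$, or dimension $4$ and plus type, so its similitude group is solvable.
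\end{proof}

Write $c^*$ for the adjoint of $c\in\End(M)$. Consider a $*$-invariant local subalgebra with residue field $k$, whose elements with $c^*=-c$ form a space of dimension $r$. By the Cayley transform it contains exactly $2\cdot3^r$ isometries. It contains no other similitudes, as $-1$ is not a square in $k$.

\begin{lemma}\label{lm:centA}
We have $C_{\GSp(M)}(A)=\gen{-1}\times A\times\gen\zeta$ and $N_{\GSp(M)}(A)=\gen\zeta\Delta$.
\end{lemma}
\begin{proof}
We have $\End_A(M)=\calA$. Its skew elements are spanned by the $n$ monomials of odd degree, and the first claim follows by counting. For the second, $\Delta$ induces every automorphism of $A$ that preserves Jordan forms.
\end{proof}

For $B$ of index $3$ in $A$, set $X_B:=[C_X(B),A]$. In type $\tD$, the non-trivial groups $X_B$ are $X_1$, $X_2$ and $X_3$. In type $\tB$, $X_{\gen{x_0}}=[Z(X),\tau]$ is a four-group, and the other three groups $X_B=C_X(B)$ are diagonal copies of $Q_8$. The images of these three give a direct decomposition of $X/Z(X)$. Any two of them generate a group containing $Z(X)$: in quaternion notation, the commutator of $(\mathbf i,\mathbf i,\mathbf i)$ and $(\mathbf i,\mathbf j,\mathbf k)$ is $(1,-1,-1)$.

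The following rigidity statement replaces the searches through subgroups of $\Sp(M)$.

\begin{lemma}\label{lm:rigid}
Let $[A:B]=3$, and let $K\ne1$ be a $3'$-subgroup of $\GSp(M)$ with $[K,B]=1$ and $K=[K,A]$. Then $K=X_B^{\zeta^i}$ for a unique $i$ modulo $3$. If $t$ normalizes $K$, then $K=X_B$.
\end{lemma}
\begin{proof}
Note that $K\le\Sp(M)$, and that $K$ is faithful on $C_M(B)$ by the $P\times Q$ lemma. As $M$ is an indecomposable $A$-module, $C_M(K)=0$. Hence $K=[K,A]$ does not fix the line $\gen m=[M,\zeta]$, and so $[K,\zeta]\neq1$. Since $\zeta$ is trivial on $C_M(B)\le m^\perp$, it does not even normalize $K$. This gives the uniqueness of $i$. It also gives the last claim, because $t$ normalizes $X_B$ and inverts $\zeta$.

We first find $g\in\GL(M)$ centralizing $A$ with $K=X_B^g$.

Suppose that we are in type $\tB$ and $B=\gen{x_0}$. Then $K$ acts faithfully on the orthogonal $3$-space $M/\Lambda$, so it is a four-group. Its eigenspaces on $M$ are three $2$-dimensional spaces, permuted by $\tau$, on each of which $x_0$ is non-trivial. The same holds for $X_B$, so $g$ exists.

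In all other cases $\dim C_M(B)\le2$, so $K\cong Q_8$. Its involution centralizes $A$, and so equals $-1$. Thus $K$ spans an algebra of $2\times2$ matrices. Write $a\in A\setminus B$ as $a'a''$, where $a'$ is an element of order $3$ in this algebra and $a''$ centralizes $K$. Both factors are isometries centralizing $A$. The $3$-element $a''$ is trivial on the irreducible $K$-module $C_M(B)$, so $a''\in B\gen\zeta$ by Lemma \ref{lm:centA}. As $[K,\zeta]\ne1$, we get $a''\in B$, and we may assume that $a=a'$. Therefore
\[M\cong V\otimes C_M(a),\]
with $K\gen a\cong\SL_2(3)$ acting on the first factor and $B$ on the second. In particular $a$ is quadratic, and the block sizes of each element of $B$ have even multiplicities. In type $\tB$ this gives $\gen a=\gen{x_0}$. In type $\tD$ it gives $\gen a=\gen{x_i}$ for some $i$, with $B$ generated by the other two $x_j$. The same description of $M$ holds for $X_B$, so again $g$ exists.

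Now $g\in\calA$. Since $X_B$ and $X_B^g$ consist of isometries, $gg^*$ centralizes $X_B$. It is a unipotent element, so it has a square root $s$ which is a power of $gg^*$. Then $s^{-1}g$ is an isometry that centralizes $A$ and conjugates $X_B$ to $K$. Lemma \ref{lm:centA} completes the proof.
\end{proof}

\begin{notation}
Let $W:=M\times k$, with product $(u,\lambda)(v,\mu)=(u+v,\lambda+\mu+\frac12(u\mid v))$. This is an extraspecial group $3^{1+2n}_+$, and we identify $u\in M$ with $(u,0)$. The group $\GSp(M)$ acts naturally on $W$, and $\Aut(W)=\Inn(W)\rtimes\GSp(M)$. Set
\[S:=W\rtimes T,\quad Z:=Z(W)=Z(S),\quad Y:=Z\gen m=Z_2(S),\quad R:=C_S(Y).\]
Also set $W_R:=W\cap R$ and $R_0:=W_RA$, and let $I$ be the preimage of $M_2$ in $W$. Bars denote images in $T=S/W$.
\end{notation}

No non-trivial element of $T$ centralizes a hyperplane of $M$. So $C_S(W)=Z$ and $C_S(W_R)=Y$, whence $Z(R)=Z(R_0)=Y$.

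\begin{lemma}\label{lm:cube}
Let $a\in T$ have blocks $3,3$ or $3,3,2$, and let $w\in M$. If an element of $awZ$ has order $3$, then $w\in[M,a]$.
\end{lemma}
\begin{proof}
We calculate that $(aw)^3=(w(a-1)^2,\frac12(w(a-1)\mid w))$. So $w$ is a singular vector for the symmetric form $(u(a-1)\mid v)$ on $\ker(a-1)^2$. The radical of this form is $[M,a]+C_M(a)=[M,a]$. Its rank is the number of blocks of size $2$, which is at most one. Hence $w$ lies in the radical.
\end{proof}

\section{Fusion Systems on the four $3$-groups}\label{sec:general}

From now on, $\calF$ is a saturated fusion system on $S$, and $\Gamma:=\Out_\calF(W)\le\GSp(M)$. Thus $T\in\Syl_3(\Gamma)$.

\begin{proposition}\label{prp:large}
We have $N_\calF(Z)=N_\calF(W)$. After replacing $\calF$ by an isomorphic system, this subsystem is $\calF_S(W\rtimes\Gamma)$.
\end{proposition}
\begin{proof}
An elementary abelian subgroup of $S/Z$ with image $B\neq1$ in $T$ has order at most $|B||C_M(B)|<|M|$. So $M=W/Z$ is weakly closed in the saturated system $N_\calF(Z)/Z$. It is strongly closed by Lemmas \ref{lm:goldschmidt} and \ref{lm:jordan}(1). Hence $W\normalIn N_\calF(Z)$, which gives the first claim.

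If $G$ is a model for $N_\calF(W)$, then $G/Z=\Inn(W)\rtimes\Gamma$. The preimage of $\Gamma$ has Sylow $3$-subgroup $Z\times T$, so it splits over $Z$ by Gasch\"utz's theorem. This gives an isomorphism $G\to W\rtimes\Gamma$ that maps $S$ to $S$.
\end{proof}

We make this replacement once and for all. We also allow ourselves to conjugate $\calF$ by elements of $N_{\GSp(M)}(T)$, which act on $S$ as automorphisms.

\begin{proposition}\label{prp:essential}
If $E$ is essential in $\calF$ and $W\nleq E$, then $E=R$. In this case $\Aut_\calF(R)$ is transitive on the four subgroups of order $3$ in $Y$. After conjugating $\calF$ by a power of $x_1$ in case $\tB_1$, it normalizes $I$ and $R_0$. Commutation identifies $R_0/I$ with $\Hom(I/Y,Y)$, and $W_R/I$ with $\Hom(I/Y,Z)$.
\end{proposition}
\begin{proof}
Let $H_0$ be a strongly $3$-embedded subgroup of $H:=\Out_\calF(E)$ containing $\Out_S(E)$. The group $H$ acts on $Z(E)$, which contains $Z$. We claim:
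\begin{equation}\label{eq:stab}
\text{if $C\le Z(E)$ is $\calF$-conjugate to $Z$, then $N_H(C)$ lies in a conjugate of $H_0$.}
\end{equation}
Indeed, choose $\varphi\colon E\to S$ in $\calF$ with $C\varphi=Z$, taking $\varphi=1$ if $C=Z$. Then $W\nleq E\varphi$, since otherwise $|Z(E)|=3$ and $C=Z$. So $\Out_W(E\varphi)\ne1$. By Proposition \ref{prp:large}, this $3$-group is normalized by the stabilizer of $Z$, which proves \eqref{eq:stab}. The same argument shows that $N_H(Z)\le H_0$.

Fix $g\in H\setminus H_0$ and a generator $y$ of $Z^g$. The centralizer of $y$ in $\Out_S(E)$ lies in $H_0\cap H_0^g$, and so is trivial. Therefore
\[E=C_S(y).\]
Write $y\in awZ$ with $a\in T$ and $w\in M$, so that $a^3=1$. There are three cases.

\smallskip
\emph{Case 1: $a=1$.} Let $E_1:=C_W(y)=W\cap E$, and let $E_2$ be its image under an automorphism representing $g$. These are normal subgroups of $E$ of order $3^{2n}$, with Frattini subgroups $Z$ and $\gen y$ respectively. So $I_0:=E_1\cap E_2=W\cap E_2$ is abelian, and $|I_0|\le3^{n+1}$. Hence $\overline{E_2}$ is elementary abelian of order at least $3^{n-1}$. Equality must hold, so $I_0$ is a maximal abelian subgroup of $W$, of $E_1$ and of $E_2$. It follows that $Z(E_1)=Z(E_2)=Z\gen y$. As $[I_0,E_2]=\gen y$, the fixed space of $\overline{E_2}$ on $I_0/Z$ is the line $\gen w$.

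If $\overline{E_2}=Q$ in case $\tB_1$, then $I_0/Z$ meets $\Lambda$ in a line. So $[I_0/Z,x_0]$ has dimension $2$, although it lies in $\gen w$. We may therefore assume that $\overline{E_2}=A$. Then $\gen w=\gen m$, $E=R$, $E_1=W_R$ and $E_1E_2=R_0$. Moreover $I_0/Z\ge[m^\perp,A]=M_2$, so $I_0=I$. Commutation identifies $E_1/I$ with $\Hom(I/Y,Z)$ and $E_2/I$ with $\Hom(I/Y,\gen y)$.

Finally, the stabilizer of $Z$ in $\Aut_\calF(R)$ normalizes $W_R$. The group $W$ normalizes $I$ and $R_0$, and is transitive on the other three subgroups of order $3$ in $Y$. Thus $W_R$ has four $\Aut_\calF(R)$-conjugates, with intersection $I$ and product $R_0$. The proposition holds in this case.

\smallskip
\emph{Case 2: $a\ne1$ and $w\in[M,a]$.} Conjugating by $W$, we may assume that $y\in aZ$. Then $E=C_W(a)C_T(a)$. If $a$ has a block of size $1$, then $C_W(a)$ is non-abelian and $C_T(a)$ is abelian. This gives $Z\le E'\le W$, and so $y\in W$, a contradiction.

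Hence $C_W(a)$ is abelian, and $C_T(a)$ contains $A$ or, in case $\tB_1$, a conjugate of $A$ under $\gen{x_1}$. The only elements of $Z(C_T(a))$ centralizing $C_M(a)$ are the powers of $a$ (in type $\tD$, by Lemma \ref{lm:jordan}(2)). Therefore $Z(E)=Y\times\gen a$.

The non-zero subspace $[m^\perp,a]$ is $C_T(a)$-invariant, so there is a $v\in m^\perp$ with $v(a-1)=m$. Then $[a,v]=m^{-1}$ in $W$. So $v$ normalizes $Z(E)$ and $E$, and acts on $Z(E)$ as a transvection with centre $\gen m$ and axis $Y$. The transvections $v$ and $v^g$ lie in no common conjugate of $H_0$, while $C_H(Z(E))$ lies in all of them. So they do not generate a $3$-group on $Z(E)$. They therefore generate $\SL_2(3)$, and $Z(E)$ is the direct sum of a natural module containing $m$ and a fixed subgroup $C\le Y$ of order $3$.

We have $C\ne Z$, because $v^g\notin H_0$. The central involution of this $\SL_2(3)$ inverts $m$ and centralizes $C$. It thus moves $Z$ to another subgroup of $Y$, and that subgroup is $W$-conjugate to $C$. As $v,v^g\in N_H(C)$, this contradicts \eqref{eq:stab}.

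\smallskip
\emph{Case 3: $a\ne1$ and $w\notin[M,a]$.} By Lemma \ref{lm:cube}, the blocks of $a$ are not $3,3$ or $3,3,2$. Since $[M,a]=C_M(a)^\perp$, the image $D$ of $W\cap E$ in $M$ is the hyperplane $C_M(a)\cap w^\perp$ of $C_M(a)$. Counting then shows that $y^W$ is the whole coset $y[W,a]Z$. Choose $v\in C_M(a)\setminus D$. Then $[y,v]$ generates $Z$, so $v\in N_S(E)\setminus E$. Set
\[\Omega:=\Omega_1(Z(E))\qquad\text{and}\qquad U:=\Omega\cap[W,a]Z.\]

Suppose that $v^g$ centralizes $c\in U$. Write $yc=y^u$ with $u\in W$. Then $E\le C_S(y^u)=E^u$, so $u$ normalizes $E$. Now $v^g$ centralizes both $Z^g$ and $Z^{gu}$. Hence $H_0^g=H_0^{gu}$, so $u\in E$ and $c=1$. Since $v$ centralizes $(\Omega\cap W)\gen y$ modulo $Z$, we deduce that
\begin{equation}\label{eq:count}
|U|\le[\Omega:C_\Omega(v^g)]=|[\Omega,v]|\le|\overline\Omega|.
\end{equation}

Assume that $\overline E$ is non-abelian. Then $\overline\Omega=\gen a=\gen{x_0}$, so we are in case $\tB_1$ with $\overline E=T$. As $T$ normalizes $D^\perp=\Lambda+\gen w$, we have $w\in\pm u+\Lambda$ for $u:=(f,f,f)$. Then $[u,T]\le D$, so $u$ normalizes $E$. Thus $[y,u]\in U\setminus Z$, contrary to \eqref{eq:count}.

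So $\overline E$ is abelian. Then $y\notin E'$, and hence $Z\nleq E'$. An element of $W\cap E$ that $E$ centralizes modulo $Z$ is therefore central in $E$. This means that
\[U/Z=C_M(\overline E)\cap D\cap[M,a].\]
This space is non-zero, as $\dim(C_M(a)\cap[M,a])\ge2$. By \eqref{eq:count} the group $\overline\Omega$ is non-cyclic, and it centralizes $D$. In type $\tD$ we have $\dim D=3$, against Lemma \ref{lm:jordan}(2). In type $\tB$ we have $\dim D\ge2$, which forces $\overline\Omega=\overline E=Q$ and $D\le\Lambda$. Then either $a=x_0^{\pm1}$ and $D\le[M,a]$, or $D=\Lambda\ge[M,a]$. Both give $|U|=27>|\overline\Omega|$, a final contradiction.
\end{proof}

If $W\le E$, then $Z(E)=Z$. So $\calF=N_\calF(W)$ unless $R$ is essential. We say that $\calF$ is \emph{standard} if $R$ is essential and $t\in\Gamma$. For $E\in\{R,R_0\}$, let $L(E)$ be the normal closure of $\Aut_W(E)\Inn(E)$ in $\Aut_\calF(E)$.

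\begin{lemma}\label{lm:standard}
If $R$ is essential, then $\calF$ is isomorphic to a standard system. If $\calF$ is standard, then the following hold.
\begin{enumerate}
\item $\Aut_\calF(R)$ normalizes $I$ and $R_0$, and $N_\Gamma(T)\le N_\Gamma(A)$.
\item For $E\in\{R,R_0\}$, the group $L(E)/\Inn(E)\cong\SL_2(3)$ acts naturally on $Y$.
\item $L(R)$ has a Sylow $2$-subgroup $K\cong Q_8$ containing $t|_R$. It centralizes $R/R_0$ and $I/Y$, and $\calF=\gen{N_\calF(W),K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Arrange that $\Aut_\calF(R)$ normalizes $I$ and $R_0$. The group $\Out_W(E)$ has order $3$ and is normalized by the stabilizer of $Z$. So it has four conjugates, and it commutes with the kernel of the action on $Y$. Hence $L(E)/\Inn(E)$ is a central extension of $\SL_2(3)$ whose abelianization has order $3$. The Schur multiplier of $\SL_2(3)$ is trivial, and (2) follows.

Let $K\in\Syl_2(L(R))$. It lies in the normal closure of $\Aut_W(R)$, so it centralizes $R/R_0$ and $I/Y$. By the Frattini argument and the extension axiom, $\Aut_\calF(R)$ is generated by $K$ and restrictions of elements of $\Aut_\calF(S)$. So $\calF=\gen{N_\calF(W),K}$.

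The involution of $K$ extends to $S$, and so is induced by an involution $j\in W\Gamma$. It inverts $Y$, hence also $R_0/I=\Hom(I/Y,Y)$ and $A$. By Lemma \ref{lm:centA}, its image in $\Gamma$ lies in $tA\gen\zeta$. All elements of this coset are conjugate under $A\gen\zeta$. So a conjugate of $\calF$ is standard.

Now assume that $\calF$ is standard. Then $N_\Gamma(T)$ normalizes the group $\overline{E_2}$ of Case 1 above. In case $\tB_1$, the only $\gen{x_1}$-conjugate of $A$ normalized by $t$ is $A$ itself. So $\overline{E_2}=A$, and (1) holds. Finally $\zeta\notin\Gamma$, so $j\in WAt$. Thus $j$ is $S$-conjugate to $t$, and (3) holds for a conjugate of $K$.
\end{proof}

\begin{lemma}\label{lm:core}
A standard system $\calF$ is not corefree in any of the following situations:
\begin{enumerate}
\item $\Gamma$ normalizes a non-zero subspace of $M_2$;
\item we are in type $\tB$, and $\Gamma$ normalizes $\gen{x_0}$;
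\item we are in case $\tD_0$, and $\Gamma$ permutes a non-empty subset of $\{\gen{x_1},\gen{x_2},\gen{x_3}\}$.
\end{enumerate}
On the other hand, any $\calF$ is corefree if $\Gamma$ is irreducible on $M$ and $Z$ is not strongly closed.
\end{lemma}
\begin{proof}
It suffices to find a non-trivial $K$-invariant subgroup of $R$ that is normal in $W\Gamma$. In (1), the preimage of the subspace lies between $Y$ and $I$, and so is $K$-invariant.

For (2) and (3), let $U\le S$ be elementary abelian. Then $U\cap W$ maps onto a totally isotropic subspace of $C_M(\overline U)$. By the table of Jordan forms and Lemma \ref{lm:jordan}(2), the subgroups $U$ of largest order are
\[C_W(x_0)\gen{x_0}\ \text{ in }\tB_0,\qquad C_W(x_0)Q\ \text{ in }\tB_1,\qquad C_W(x_i)\gen{x_i}\ \ (1\le i\le3)\ \text{ in }\tD_0.\]
They lie in $R$ and are normal in $S$. So each is invariant under $L(R)$, which is generated by conjugates of $\Aut_S(R)$. Each is also the centralizer in $W\Gamma$ of the relevant $C_W(x_i)$. The product of those specified in (2) or (3) is thus normal in $\calF$.

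For the last claim, suppose that $N:=Z(O_3(\calF))\ne1$. Irreducibility gives $N\cap W=Z$. Then $[N,W]\le Z$, so $N\le W$. Hence $Z=N$ is strongly closed.
\end{proof}

When $a\in T$ has order $3$, write $K_a:=O^3(O^{3'}(C_\Gamma(a)))$. By Lemma \ref{lm:jordan}(3), Lemma \ref{lm:solvable} describes $K_a$ whenever $C_\Gamma(a)$ has elementary abelian Sylow $3$-subgroups.

\begin{lemma}\label{lm:local}
Let $\calF$ be standard.
\begin{enumerate}
\item $\Gamma$ is generated by the normalizers of the non-trivial fully normalized subgroups of $T$.
\item $N_\Gamma(A)\le\Delta$.
\item If $1\ne a\in A$ and $A\in\Syl_3(C_\Gamma(a))$, then $C_\Gamma(a)\le K_aN_\Gamma(A)$, and $K_a$ is generated by those $X_B\le\Gamma$ with $a\in B$.
\item If $T=A$, then $\Gamma=X_\Gamma N_\Gamma(A)$, where $X_\Gamma$ is generated by those $X_B$ that lie in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $N_\Gamma(T)$ preserves Jordan forms, (1) follows from Lemma \ref{lm:generation}.

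By Lemmas \ref{lm:centA} and \ref{lm:rigid}, $\gen\zeta\Delta$ permutes the three distinct groups $X^{\zeta^i}$, and $\Delta$ is the stabilizer of $X$. The Sylow subgroup $T$ of $N_\Gamma(A)$ fixes all three. So $N_\Gamma(A)$ induces a group of order at most $2$. As $t$ fixes only $X$, we obtain (2).

For (3), each subgroup $[C_{K_a}(B),A]$ in Lemma \ref{lm:solvable} is $t$-invariant. By Lemma \ref{lm:rigid} it is trivial or equal to $X_B$. In the second case $a\in B$, since $A$ does not centralize it. Finally, (4) follows from (1) and (3), since $N_\Gamma(B)\le C_\Gamma(B)N_\Gamma(A)$ for $B\le A$.
\end{proof}

For standard $\calF$, set $\Theta:=C_{N_\Gamma(A)}(t)$, so that $N_\Gamma(A)=A\rtimes\Theta$. Consider the following condition on $\Gamma$.
\begin{itemize}
\item[(E)] Every $\Theta$-equivariant homomorphism $A\to Z$ extends to a $1$-cocycle $\Gamma\to Z$ that is trivial on $t$.
\end{itemize}
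Condition (E) holds whenever $\Gamma=(\Gamma\cap X)N_\Gamma(A)$. To see this, extend trivially on $\Theta$, and then inflate. This is possible because $X$ centralizes $Z$ and $X\cap N_\Gamma(A)\le\Theta$.

\begin{theorem}\label{thm:unique}
Let $\calF$ and $\calF'$ be standard systems on $S$ with the same group $\Gamma$. If $\Gamma$ satisfies \textup{(E)}, then $\calF\cong\calF'$.
\end{theorem}
\begin{proof}
Let $K$ and $K'$ be given by Lemma \ref{lm:standard}(3). We first regard them as subgroups of $\Aut(R_0)$.

Both groups centralize $C_I(t)$, and $I=Y\times C_I(t)$. Suppose that $\kappa\in K$ and $\kappa'\in K'$ agree on $Y$. Then $\gamma:=\kappa^{-1}\kappa'$ centralizes $I$, and hence $R_0/I$. It induces a homomorphism $R_0/I\to I/Y$, $r\mapsto[r,\gamma]$, which commutes with $t$. As $t$ inverts $R_0/I$ and centralizes $I/Y$, this homomorphism is trivial. So $\gamma$ lies in the group of central automorphisms
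\[\calH:=\Hom(R_0/I,Y)\cong\End(Y)\otimes I/Y.\]
By Sylow's theorem in $\calH K$, we have $K'=K^\beta$ for a unique element
\[\beta\in[\calH,K]=\mathfrak{sl}(Y)\otimes I/Y.\]

The inner automorphisms of $R_0$ that commute with $t$ are induced by $C_I(t)$, and so commute with $K$. Hence $K=O_2(C_{L(R_0)}(t))$. It follows that $K$ is normalized by $\Theta$ and by $C_W(t)$, and the same holds for $K'$. By uniqueness, $\Theta$ and $C_W(t)$ fix $\beta$.

Since $t$ centralizes $W/W_R$, some element of $C_W(t)$ acts on $Y$ as a transvection with centre $Z$. It centralizes $I/Y$, and its fixed space on $\mathfrak{sl}(Y)$ is $\Hom(Y/Z,Z)$. Therefore
\[\beta\in\Hom(R_0/W_R,Z)=\Hom(A,Z),\]
and $\beta$ is $\Theta$-equivariant. By (E), $\beta$ extends to an automorphism of $W\Gamma$ that centralizes $W$ and $t$ and normalizes $S$. Conjugating $\calF$ by it leaves $N_\calF(W)$ unchanged. So we may assume that $K$ and $K'$ agree on $R_0$.

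If $\kappa\in K$ and $\kappa'\in K'$ agree on $R_0$, then $\kappa^{-1}\kappa'$ is given by a homomorphism $R/R_0\to C_R(R_0)=Y$ commuting with $t$. This is trivial, because $t$ centralizes $R/R_0$ and inverts $Y$. Thus $K=K'$ in $\Aut(R)$, and $\calF=\calF'$.
\end{proof}

We now take the four cases in turn. Every group $G$ that we use contains $\O_7(3)$ or $\O_8^+(3)$. In that subgroup, $Z$ is a long root subgroup and $W$ is the unipotent radical of its normalizer. A Levi complement is irreducible on $W/Z$, and $W$ contains other long root subgroups. So $\calF_S(G)$ is corefree by Lemma \ref{lm:core}.

\section{Fusion Systems on a Sylow $3$-subgroup of $\Fi_{22}$}

The following facts are in \cite{atlas} and \cite{wilson}; see also \cite{pss}. The groups $\O_7(3)<\Fi_{22}<\TE$ share a Sylow $3$-subgroup. Their outer automorphism groups are $2$, $2$ and $\Sym(3)$. For each of these groups $G$ we have $C_{\Aut(G)}(W)=Z$, and $N_G(W)/W$ is respectively
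\[(\SL_2(3)\times\Alt(4)).2,\qquad2^{3+4}:3^2:2,\qquad2^{3+6}:3^2:2.\]
In $\O_7(3)$, the subgroup $\SL_2(3)\times\Omega_3(3)$ of the Levi complement acts on $W/Z$ as on $V\otimes k^3$, with $\Omega_3(3)\cong\Alt(4)$ acting monomially. So the Sylow subgroup is the group $S$ of case $\tB_0$.

\begin{proposition}\label{prp:B0}
In case $\tB_0$, let $\calF$ be standard and corefree. Then $\Gamma=X_\Gamma N_\Gamma(A)$ has order $2^r3^2$ with $6\le r\le11$. Up to conjugation by $\gen{x_2x_3^{-1}}$, it is determined by $r$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lm:local}(4). Let $\calI$ be the set of non-quadratic subgroups $B<A$ of order $3$ with $X_B\le\Gamma$. If $\calI=\varnothing$, then $\Gamma$ normalizes $\gen{x_0}$. If $\calI=\{B\}$ and $X_{\gen{x_0}}\nleq\Gamma$, then $\Gamma$ normalizes $B$ and so $C_M(B)=[M,B,B]\le M_2$. Lemma \ref{lm:core} excludes both. Hence $\calI\neq\varnothing$ and $Z(X)\le X_\Gamma$, so $X_\Gamma$ is determined by $\calI$ and has order $2^{3+2|\calI|}$.

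The group $N_\Gamma(A)/\gen{-1,A}$ is a $3'$-subgroup of $\Delta/\gen{-1,A}\cong\gen t\times\Sym(3)$. It contains $t$ and stabilizes $\calI$. Here $\Sym(3)=\gen{x_2x_3^{-1},\sigma}$ acts faithfully on the three non-quadratic subgroups. So this quotient has order $2$ or $4$. Together with $|\calI|$, its order determines $\Gamma$ up to the stated conjugacy.
\end{proof}

\begin{theorem}\label{thm:B0}
In case $\tB_0$, every corefree system is realized by $G$ or $G.2$, where $G$ is $\O_7(3)$, $\Fi_{22}$ or $\TE$.
\end{theorem}
\begin{proof}
By Proposition \ref{prp:B0} and Theorem \ref{thm:unique}, a corefree system is determined up to isomorphism by $r$. The groups $G$ give $r=6,8,10$, and the groups $G.2$ give $r=7,9,11$.
\end{proof}

\section{Fusion Systems on a Sylow $3$-subgroup of $\TE:3$}

We first check that a Sylow $3$-subgroup $S_1$ of $G:=\TE:3$ is the group of case $\tB_1$. By the previous section, we may take the normalizer of $W$ in $\TE$ to be $W\rtimes XA\gen t$. Then $N_G(W)/W\le\bfN$. Choosing $S_1\ge WA$, we find that $S_1/W$ is a subgroup of order $27$ in $N_\bfN(A)=\Delta$. So $S_1/W=T$.

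It remains to split the extension. The group $G$ has a maximal torus $3^6$. An elementary abelian subgroup of this order in $S_1$ has image $Q$ in $T$ and meets $W$ in $\Lambda Z$, so it equals $C_{S_1}(\Lambda Z)$. Now $C_{S_1}(-1)$ is a central extension of $T$ by $Z$, in which the preimages of both $Q$ and $A$ are elementary abelian. Lifts of $x_2x_3^{-1}$ and $\tau$ therefore have order $3$ and commute with their commutator. They generate a complement to $Z$, and so $S_1\cong W\rtimes T$.

\begin{proposition}\label{prp:B1}
In case $\tB_1$, let $\calF$ be standard and corefree. Then $\Gamma=XT\gen t$ or $\Gamma=X\Delta$.
\end{proposition}
\begin{proof}
The group $O^{3'}(C_\Gamma(x_0))$ acts on $M/\Lambda$ as a subgroup of $\Omega_3(3)\cong\Alt(4)$, with kernel $Q$. It centralizes $x_0$ and $Q/\gen{x_0}$. So its Sylow $2$-subgroup centralizes $Q$, is normal, and equals $K_{x_0}$. By Lemma \ref{lm:rigid},
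\[K_{x_0}\in\{1,X_{\gen{x_0}}\}\qquad\text{and}\qquad N_\Gamma(\gen{x_0})=K_{x_0}N_\Gamma(T).\]
The Jordan forms show that this group contains $N_\Gamma(B)$ for all $B\le T$ of order at least $9$.

Let $\gen b\neq\gen{x_0}$ be fully normalized of order $3$. Then $N_\Gamma(\gen b)\le K_bN_\Gamma(\gen{b,x_0})$. By Lemmas \ref{lm:local}(1) and \ref{lm:core}(2), $K_b\ne1$ for some such $b$. We claim that $K_b\le X\le\Gamma$ whenever $K_b\ne1$.

Suppose that $b$ is not quadratic. Then $\gen{b,x_0}$ is conjugate to $A$ under $\gen{x_1}$, which normalizes $X$ and centralizes $\zeta$. So $K_b=C_X(b)^{\zeta^i}$ for some $i$, by Lemma \ref{lm:rigid}. The $T$-conjugates of $K_b$ generate $X^{\zeta^i}$. Hence $X_{\gen{x_0}}^{\zeta^i}\le K_{x_0}$, which forces $i=0$.

Otherwise we may take $b=x_2x_3^{-1}$. The group $K_b=[K_b,x_0]$ is trivial on $M/C_M(b)$ and on $[M,b]$, because $C_\Gamma(b)$ acts on these orthogonal planes as a $2$-group. So $K_b\cong Q_8$ is faithful on $C_M(b)/[M,b]$, and $\dim[M,K_b]=2$. Its involution $j$ centralizes $Q$. On $M/\Lambda$ it induces the reflection that inverts $C_M(b)/\Lambda$, as does the involution of $X_1$. Then $[j,\tau]$ has even order, so $K_{x_0}=X_{\gen{x_0}}$. As $[j,K_{x_0}]\le K_{x_0}$ is trivial on $M/\Lambda$, the involution $j$ centralizes $K_{x_0}$. It therefore preserves the three summands of $M$, and $[M,K_b]=[M,j]$ is the first of them. Thus $K_b=X_1$, and the claim follows.

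We conclude that $\Gamma=XN_\Gamma(T)$, where $\gen{-1,T,t}\le N_\Gamma(T)\le\Delta$. Since $\gen{-1,T,t}$ has index $2$ in $\Delta$, we are done.
\end{proof}

\begin{theorem}\label{thm:B1}
In case $\tB_1$, every corefree system is realized by $\TE:3$ or $\Aut(\TE)$.
\end{theorem}
\begin{proof}
There are at most two systems, by Proposition \ref{prp:B1} and Theorem \ref{thm:unique}. The two given groups yield corefree systems with $|\Gamma|=2^{10}3^3$ and $|\Gamma|=2^{11}3^3$.
\end{proof}

\section{Fusion Systems on a Sylow $3$-subgroup of $\O_8^+(3)$}

Let $G:=\O_8^+(3)$. The three fundamental subgroups $\SL_2(3)$ of a Levi complement in $N_G(W)$ act on $W/Z$ as on $V\otimes V\otimes V$. The diagonal automorphisms of $G$ induce $\gen{-1,d_1,d_2,d_3}$, and the graph automorphisms permute the tensor factors. So
\[N_{\Aut(G)}(W)=W\rtimes X\Delta\qquad\text{and}\qquad N_G(W)=W\rtimes XA\gen t,\]
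with quotient $\Out(G)\cong\Sym(4)$. In particular, the groups $S$ of cases $\tD_0$ and $\tD_1$ are Sylow $3$-subgroups of $G$ and of $\Aut(G)$ respectively.

\begin{lemma}\label{lm:O8}
In type $\tD$, a standard system with $X\le\Gamma\le X\Delta$ is realized by a group $H$ with $G\le H\le\Aut(G)$.
\end{lemma}
\begin{proof}
We have $\Gamma=XN_\Gamma(A)\ge XA\gen t$. So $W\Gamma=N_H(W)$ for a unique such $H$. Apply Theorem \ref{thm:unique} to $\calF$ and $\calF_S(H)$.
\end{proof}

\begin{theorem}\label{thm:D0}
In case $\tD_0$, every corefree system is realized by an almost simple group $H$ with $O^{3'}(H)=F^*(H)\cong\O_8^+(3)$.
\end{theorem}
\begin{proof}
We may take $\calF$ to be standard. By Lemma \ref{lm:local}(4), $\Gamma$ permutes the subgroups $\gen{x_i}$ for which $X_i\nleq\Gamma$. By Lemma \ref{lm:core}(3) there are none, so $\Gamma=XN_\Gamma(A)$. Lemma \ref{lm:O8} now applies, and $[H:G]$ is prime to $3$.
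\end{proof}

\section{Fusion Systems on a Sylow $3$-subgroup of $\Fi_{23}$ and $\Bm$}

According to \cite{atlas}, the groups $\O_8^+(3):\Sym(3)<\Fi_{23}<\Bm$ share a Sylow $3$-subgroup, which is thus the group $S$ of case $\tD_1$. In $\Fi_{23}$ and $\Bm$ we have $C(W)=Z$, and $N(W)/W$ is respectively
\[2^{1+6}_-.3^{1+2}_+.\GL_2(3)\qquad\text{and}\qquad2^{1+6}_-.\U_4(2).2.\]

Set $A_0:=[A,\tau]$ and $P:=A_0\gen\tau\cong3^{1+2}_+$. The space $M$ is the unique faithful irreducible module for $X\cong2^{1+6}_-$, and it is absolutely irreducible. Hence $\bfN/X\cong\Out(X)\cong\U_4(2):2$. In this group the normalizer of $P$ is the maximal subgroup $3^{1+2}_+:\GL_2(3)$. In particular, $N_\bfN(P)$ is transitive on the non-central subgroups of order $3$ in $P$. If $b$ generates such a subgroup, then $C_X(b)\cong Q_8$, and the $P$-conjugates of $C_X(b)$ generate $X$.

Identify $M$ with $\calA$ by means of the generator $f\otimes f\otimes f$. Let $s_2$ and $s_3=m$ be the elementary symmetric polynomials of degrees $2$ and $3$ in the $\epsilon_i$. Then
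\[C_M(A_0)=C_M(P)=[M,x_0,x_0]=\gen{s_2,s_3}\le M_2.\]

\begin{lemma}\label{lm:rigid2}
Let $b\in P\setminus\gen{x_0}$, and let $K\ne1$ be a $3'$-subgroup of $C_{\Sp(M)}(b)$ with $K=[K,x_0]$. Then $K=C_X(b)^c$ for some $c\in C_{\Sp(M)}(P)$.
\end{lemma}
\begin{proof}
We may assume that $b=x_2x_3^{-1}$, so that $\gen{b,x_0}=A_0$. We first find $C_{\Sp(M)}(A_0)$.

The subalgebra spanned by $A_0$ contains $(x_ix_j^{-1}-1)^2=\epsilon_i\epsilon_j$, and so equals $k+[M,A_0]$, of codimension one in $\calA$. After subtracting an element of $\calA$, any $A_0$-endomorphism of $M$ vanishes on this subalgebra. Hence
\[\End_{A_0}(M)=\calA+\calN,\qquad\text{where }\calN:=\Hom(M/[M,A_0],C_M(A_0)).\]
Here $\calN$ is an ideal with $\calN^2=0$, and it commutes with $P$. The isometries in $1+\calN$ form a group $\Sigma$, isomorphic to the space of symmetric forms on $M/[M,A_0]$. It has order $27$, contains $\zeta$, and is a free module for $A/A_0$. The skew elements of $\calA+\calN$ have dimension $4+3-1=6$. Counting isometries gives
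\[C_{\Sp(M)}(A_0)=\gen{-1}\times(\Sigma\rtimes A).\]

The action on the Jordan factors of $b$ embeds $K$ in $Q_8\times Q_8\le\SL_2(3)\times\SL_2(3)$. The involutions of $K$ therefore centralize $A_0$, and so equal $-1$. Thus $K\cong Q_8$ spans an algebra of $2\times2$ matrices. Let $a'$ be the element of order $3$ in this algebra that acts on $K$ as $x_0$ does. It is quadratic, it lies in $\Sigma A$, and $\dim[M,a']=4$.

Since $A_0$ has no non-trivial quadratic elements, the quadratic elements of $\Sigma\times A_0$ lie in $\Sigma$. Their commutator spaces have dimension at most $2$, so $a'\notin\Sigma A_0$. As $\Sigma$ is a free module and $a'$ has order $3$, some $\Sigma$-conjugate of $a'$ lies in $A\setminus A_0$. The corresponding conjugate of $K$ is normalized by $A$, and centralized by a subgroup of index $3$ in $A$ containing $b$. By Lemma \ref{lm:rigid} it is $C_X(b)^{\zeta^i}$ for some $i$. Since $\Sigma$ centralizes $P$, the result follows.
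\end{proof}

\begin{lemma}\label{lm:D1local}
Let $\calF$ be standard. Then $\Gamma=\gen{N_\Gamma(A),N_\Gamma(P),\Gamma\cap X}$. Moreover, either $X\normalIn\Gamma$, or else $K_b=1$ for all $b\in P\setminus\gen{x_0}$ and for $b=x_1$, and $\Gamma=\gen{N_\Gamma(A),N_\Gamma(P)}$.
\end{lemma}
\begin{proof}
Suppose that $a\in A$ and $A\in\Syl_3(C_\Gamma(a))$, as happens if $a$ has weight $1$ or $2$. Since $\tau$ permutes the $X_i$, Lemma \ref{lm:local}(3) shows that $K_a\le X$, and that $K_a=1$ unless $X\le\Gamma$. If $X\le\Gamma$ and $a$ has weight $2$, then $K_a=C_X(a)\cong Q_8$.

We claim that, for all $b\in P\setminus\gen{x_0}$,
\begin{equation}\label{eq:Kb}
K_b=C_X(b)\ \text{ if }X\le\Gamma,\qquad K_b=1\ \text{ otherwise}.
\end{equation}
Only $b=\tau$ needs attention. If $\gen\tau$ is not fully normalized, then $\tau$ is conjugate to an element of weight $2$, and \eqref{eq:Kb} follows. Otherwise $\gen{\tau,x_0}\in\Syl_3(C_\Gamma(\tau))$. If $X\le\Gamma$, then certainly $K_\tau\ne1$. Conversely, let $K_\tau\neq1$. Then $K_\tau=C_X(\tau)^c$ with $c$ as in Lemma \ref{lm:rigid2}, and so $X^c\le\Gamma$. For $a:=x_2x_3^{-1}$ we get $C_X(a)^c\le K_a\le C_X(a)$. Taking $P$-conjugates gives $X^c=X$, which proves \eqref{eq:Kb}.

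Next, consider the kernel of the action of $C_\Gamma(x_0)$ on the Jordan factors of $x_0$. It is a normal $3$-subgroup of $N_\Gamma(\gen{x_0})$, so it equals $C_T(\gen{s_2,s_3})=P$. Hence $N_\Gamma(\gen{x_0})=N_\Gamma(P)$.

Now let $1\ne B\le T$ be fully normalized, with $B\ne\gen{x_0}$.
\begin{itemize}
\item If $B\le A$, then $B$ contains an element $a$ with $A\in\Syl_3(C_\Gamma(a))$. As $A$ is weakly closed in $T$, we have $N_\Gamma(B)\le C_\Gamma(B)N_\Gamma(A)\le K_aN_\Gamma(A)$.
\item If $B\nleq A$ and $|B|>3$, then $\gen{x_0}$ is the only subgroup of order $3$ in $Z(B)$ with blocks $3,3,2$. So $N_\Gamma(B)\le N_\Gamma(P)$.
\item Otherwise $B$ is $T$-conjugate to $\gen\tau$, and $N_\Gamma(\gen\tau)\le K_\tau N_\Gamma(\gen{\tau,x_0})\le K_\tau N_\Gamma(P)$.
\end{itemize}
Lemma \ref{lm:local}(1) now gives the statements about generation. If $X\le\Gamma$, then $X$ is generated by the groups in \eqref{eq:Kb}, which $N_\Gamma(P)$ permutes. As $N_\Gamma(A)\le\Delta$ also normalizes $X$, we have $X\normalIn\Gamma$.
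\end{proof}

\begin{proposition}\label{prp:D1}
In case $\tD_1$, let $\calF$ be standard and corefree. Then either $X\le\Gamma\le X\Delta$, or $\Gamma=XN_\bfN(P)$, or $\Gamma=\bfN$.
\end{proposition}
\begin{proof}
Suppose that $X$ is not normal in $\Gamma$. The groups $N_\Gamma(A)$ and $N_\Gamma(P)$ normalize the subspaces $\gen m$ and $\gen{s_2,s_3}$ of $M_2$ respectively. By Lemmas \ref{lm:core}(1) and \ref{lm:D1local}, both of them properly contain $N_\Gamma(T)$. Then the image of $N_\Gamma(A)$ in $\Delta/\gen{-1,A}\cong2\wr\Sym(3)$ contains $\Alt(4)$. So $\Gamma$ contains an element $\delta=\pm d_2d_3$. Also $H:=O^{3'}(N_\Gamma(P))$ acts on $\gen{s_2,s_3}$ as $\SL_2(3)$, with kernel $P$.

An involution $j\in H$ normalizes $T$, centralizes $x_0$ and inverts $m$. As $j\in\Delta$, it is $-1$ or is $T$-conjugate to $-\sigma$. If $j=-1$, then a Sylow $2$-subgroup of $H$ centralizes $P$, because $\SL_2(3)$ has no subgroup $\Alt(4)$. That subgroup would lie in $K_b=1$ for $b\in A_0\setminus\gen{x_0}$. So we may take $j=-\sigma$. Then $C_P(j)=\gen{x_0}$, and $K:=O_2(C_H(j))$ is a quaternion group centralizing $x_0$.

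Set $M^\flat:=C_M(\sigma)$ and $A^\flat:=C_T(\sigma)=\gen{x_1,x_2x_3}$. The space $M^\flat$ is the tensor product of $V$ with the orthogonal $3$-space of symmetric tensors in $V\otimes V$. So the pair $(M^\flat,A^\flat)$ is of type $\tB$, with $x_1$ as the quadratic element. The groups $K$ and $K^\delta$ act faithfully on $M^\flat$. They act trivially on its $2$-dimensional orthogonal complement, since $j$ does and $\SL_2(3)$ contains no four-group.

Both groups are $t$-invariant and equal to their commutators with $A^\flat$. They centralize the distinct non-quadratic subgroups $\gen{x_1x_2x_3}$ and $\gen{x_1(x_2x_3)^{-1}}$ of $A^\flat$ respectively. Since $t$ inverts $A^\flat$, Lemma \ref{lm:centA} lets us choose the identification with type $\tB$ so that $t$ acts, up to sign, as the involution $t$ of that type. By Lemma \ref{lm:rigid}, $K$ and $K^\delta$ are then two of the diagonal groups $X_B$. Hence $\gen{K,K^\delta}$ contains a four-group $U=[U,A^\flat]$ that centralizes $x_1$. This contradicts $K_{x_1}=1$.

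Thus $X\normalIn\Gamma$. If $N_\Gamma(P)=N_\Gamma(T)$, then $\Gamma=XN_\Gamma(A)\le X\Delta$ by Lemma \ref{lm:D1local}. Otherwise, as $N_X(P)=\gen{-1}$, the image of $N_\Gamma(P)$ in $3^{1+2}_+:\GL_2(3)$ contains two Sylow $3$-subgroups. It also contains $t\notin\Sp(M)$. It is therefore the whole of this maximal subgroup of $\bfN/X$.
\end{proof}

\begin{theorem}\label{thm:D1}
In case $\tD_1$, every corefree system is realized by $\Fi_{23}$, by $\Bm$, or by an almost simple group $H$ such that $O^{3'}(H)$ is $\O_8^+(3):3$ or $\O_8^+(3):\Alt(4)$.
\end{theorem}
\begin{proof}
We may take $\calF$ to be standard. If $\Gamma\le X\Delta$, then Lemma \ref{lm:O8} realizes $\calF$ by a group $H$ whose image in $\Sym(4)$ has order divisible by $3$. So $O^{3'}(H)$ is as stated.

We verify (E) for the other two groups of Proposition \ref{prp:D1}. Let $\beta\colon A\to Z$ be $\Theta$-equivariant. If $\Gamma=\bfN$, then $\Theta$ contains $d_1d_2$ and $d_2d_3$. These centralize $Z$ and have no non-trivial common fixed point on $A$, so $\beta$ is trivial. If $\Gamma=XN_\bfN(P)$, then $\beta$ is trivial on $A_0$, because $\tau\in\Theta$. In this case $\Gamma/XP\cong\GL_2(3)$ has the quotient $(A/A_0)\rtimes\gen t\cong\Sym(3)$, whose kernel centralizes $Z$. We extend $\beta$ to this quotient, trivially on $t$, and inflate.

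By Theorem \ref{thm:unique}, each of these two groups belongs to at most one system. The systems of $\Fi_{23}$ and $\Bm$ are corefree, so their groups $\Gamma$ appear in Proposition \ref{prp:D1}. For $\Bm$ we have $|\Gamma|=|\bfN|$. For $\Fi_{23}$ we have $|\Gamma|=|XN_\bfN(P)|=|X\Delta|$, and $\Gamma\ne X\Delta$ because $O_3(\Gamma/O_2(\Gamma))$ is non-abelian. So these two groups realize the two remaining systems.
\end{proof}

Table \ref{tbl} collects the outcome in all four cases.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
Case&$\Gamma=\Out_\calF(W)$&Realizing group\\\hline
$\tB_0$&order $2^63^2$, $2^73^2$&$\O_7(3)$, $\O_7(3).2$\\
$\tB_0$&order $2^83^2$, $2^93^2$&$\Fi_{22}$, $\Fi_{22}.2$\\
$\tB_0$&order $2^{10}3^2$, $2^{11}3^2$&$\TE$, $\TE.2$\\
$\tB_1$&$XT\gen t$, $X\Delta$&$\TE:3$, $\Aut(\TE)$\\
$\tD_0$, $\tD_1$&$XT\gen t\le\Gamma\le X\Delta$&$\O_8^+(3).(\Gamma/XA\gen t)$\\
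$\tD_1$&$XN_\bfN(P)$, $\bfN$&$\Fi_{23}$, $\Bm$
\end{tabular}
\caption{The corefree fusion systems on the four $3$-groups.}\label{tbl}
\end{table}

\end{document}
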